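# Exact analog computation with arbitrary unknown rate constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mass-action reaction networks are universal analog computers when their rate constants are set exactly. When the output must be correct for *every* choice of positive rate constants, only piecewise affine functions were known to be computable. We prove that the two models have the same power. Any mass-action computation can be compiled into one network, with bounded concentrations, whose output converges to the exact answer for all positive rate constants. The functions computable in this way are exactly those of Baire class one. Arithmetic can be done with exponential convergence at an input-independent speed, which answers a question of Anderson and Joshi in a stronger form than it was asked. The compiled network repeatedly measures its own rate constants and compensates for them.

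## 1. Introduction

### The model

A *computer* is a finite reaction network with input species $A_1,\dots,A_d$, an output species $Y$, and a *context*. The context specifies the initial concentrations of the non-input species and does not depend on the input. The input $a\in\mathbb R^d_{\ge0}$ gives the initial concentrations of the $A_i$. A *rate vector* $k$ assigns a positive constant to each reaction, and the dynamics are the mass-action ODEs.

Let $f$ be a nonnegative function on a subset of $\mathbb R^d_{\ge0}$. The following conditions are required for every input $a$ in its domain.

- The computer *computes $f$ at $k$* if the solution exists for all $t\ge 0$ and $y(t)\to f(a)$.
- It *robustly computes* $f$ if it computes $f$ at every rate vector, with the same context. This is the definition of Calabrese, Doty and Latifi [8].
- It is *bounded* if each solution in question is bounded. The bound may depend on $a$ and $k$.
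- It *settles* at $k$ if the solution converges to an equilibrium where the Jacobian has no eigenvalue with positive real part.

Following Anderson and Joshi [1], the *speed* of the computation is $-\limsup_{t\to\infty} t^{-1}\log|y(t)-f(a)|$.

### Previous results

With exactly tuned rate constants, mass-action networks are Turing universal, as shown by Fages, Le Guludec, Bournez and Pouly [11]; see also [4]. Chen and Huang [10] study such computations with bounded concentrations. Anderson and Joshi [1] implemented arithmetic at input-independent speed, and exponentials and logarithms were added in [2].

Anderson and Joshi call their assumption of equal rate constants "perhaps unrealistic". They ask how to obtain accurate output at input-independent speed when the rate constants are *known* but not equal or controllable. They also ask whether subtraction can be done with bounded concentrations, whether the slowdown at roots of zero can be removed, and whether zero can be detected.

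Much less was known without tuning. If the rates may vary arbitrarily in time, only piecewise linear functions are computable, or piecewise affine ones if a context is allowed [9]. For fixed unknown rate constants, the strongest result I know is that of [8]. It shows that finite Boolean combinations of rational linear threshold predicates are robustly decidable, and that piecewise affine functions with rational slopes, with pieces selected by such predicates, are robustly computable. To my knowledge, even multiplication was open. Other constructions obtain nonlinear operations by assuming a separation into fast and slow reactions [13], or absolute inhibition, which is not mass action [7].

### New results

**Theorem 1.** *Suppose a computer $\mathcal N$ computes $f$ at one rate vector $k^0$.*

*(a) There is a bounded computer $\mathcal N'$ that robustly computes $f$.*

*(b) Suppose $\mathcal N$ is bounded at $k^0$, and let $\delta_a(\tau)$ be the supremum of its output error after time $\tau$. Then $\mathcal N'$ can be chosen so that, for every $a$ and $k$, there are $c,C>0$ with*
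$$|y(t)-f(a)|\le C\,\delta_a(ct/\log t)+Ce^{-ct}\qquad(t\ge2).$$

*(c) Suppose $\mathcal N$ settles at $k^0$ and has speed at least $\rho>0$ on all inputs. Then $\mathcal N'$ can be chosen so that, for every $k$, its speed is at least a constant $c(k)>0$ that does not depend on the input.*

*The reactions of $\mathcal N'$ do not depend on $k^0$ or on the context of $\mathcal N$. Its context consists of those numbers and of rational numbers.*

Call a function *arithmetic* if it is built from the inputs and nonnegative constants by addition, multiplication, $\max(a-b,0)$, $m$th roots, reciprocals (with $1/0:=0$), and the zero test $\mathbf 1_{a=0}$.

**Theorem 2.** *Every arithmetic function is robustly computed by a bounded computer whose speed, for each $k$, is at least some $c(k)>0$ on all of $\mathbb R^d_{\ge0}$. With tuned rate constants, it is computed by a bounded computer at speed at least $1$.*

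This answers the four questions from [1] listed above. The rate constants need not even be known.

**Theorem 3.** *For each $d$ there is one network $\mathcal U_d$ such that the following are equivalent for $f:\mathbb R^d_{\ge0}\to\mathbb R_{\ge0}$.*

1. *Some computer computes $f$ at some rate vector.*
2. *$f$ is of Baire class one, that is, a pointwise limit of continuous functions.*
3. *With a suitable context, $\mathcal U_d$ is bounded and robustly computes $f$.*

*If $f$ is computable in the sense of computable analysis, the context can be taken computable. A subset of $\mathbb R^d_{\ge0}$ is robustly decidable in the sense of [8] if and only if it is both $F_\sigma$ and $G_\delta$.*

The next statement needs no irrational constants in the context.

**Corollary 4.** *Let $f:[0,1]\to(0,\infty)$ be computable in polynomial time. There are $\eta>0$ and a bounded computer with rational context that robustly computes $f$, with error $O(\exp(-t^\eta))$ for every input and rate vector.*

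### Idea of the proof

Two things are exact for all rate constants: stoichiometry, and the fact that a reaction has the same rate constant each time it is used. So a network can run a reaction on known concentrations, store the result, and use it to set a catalyst that cancels the unknown constant. Our network does this for every term of the target ODE, runs the ODE, updates its output, and starts again with longer phases.

Sequencing reactions with a chemical clock is a familiar idea [14, 16]. The main difficulty here is to build a clock that works for *all* rate constants and has exponentially small leaks (Section 2). A second difficulty is that the output species must converge, so it cannot be reset for calibration (Section 4.3).

**Notation.** We write $\nu\to\nu'\ [Z]$ for the catalyzed reaction $\nu+Z\to\nu'+Z$. Lower-case letters denote concentrations, and $\varepsilon$ is the concentration of $E$. The positive constants $c,C$ depend on $k$ and may change from line to line. A polynomial system is a mass-action system if every negative monomial in the equation for $x_i$ contains $x_i$: use one reaction per monomial.

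## 2. A clock for all rate constants

**Proposition 5.** *For every $m$ there is a network with species including $E,G_1,\dots,G_m$, and initial concentrations $0$ or $1$, such that the following holds for every rate vector.*

*The solution is bounded, $\varepsilon$ is decreasing, and $\varepsilon\asymp(1+t)^{-1/5}$. There are times $t_{n,0}<\dots<t_{n,m}<t_{n+1,0}$ such that, with $t_n=t_{n,0}$ and $I_{n,i}=[t_{n,i-1},t_{n,i}]$, for all large $n$ and $1\le i\le m$:*

- **(C1)** $(1+c)t_n\le t_{n+1}\le Ct_n$.
- **(C2)** $\int_{I_{n,i}}g_i\,dt\ge ct_n$.
- **(C3)** $g_i(t)\le Ce^{-ct}$ *for* $(1-c)t_{n,i}\le t\le t_{n+1,i-1}$.

### 2.1 An oscillator

Consider
$$V\to U+2V,\qquad U\to\emptyset,\qquad 2U+V\to4U,\qquad u(0)=0,\ v(0)=1.\tag{1}$$
Its fluxes are $\varphi_1=k_1v$, $\varphi_2=k_2u$ and $\varphi_3=k_3u^2v$. With time denoted by $s$,
$$u'=\varphi_1-\varphi_2+2\varphi_3,\qquad v'=\varphi_1-\varphi_3.$$
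As in other three-reaction networks [3], stoichiometry fixes the ratios of the equilibrium fluxes. Here this makes the positive equilibrium repelling for all rate constants. Put
$$D=(v',\,u'-v')=(\varphi_1-\varphi_3,\ 3\varphi_3-\varphi_2),$$
and let $\vartheta\in\mathbb R/2\pi\mathbb Z$ be the polar angle of $D$.

**Lemma 6.** *For all $k_1,k_2,k_3>0$, the solution is bounded and $|D|$ is bounded away from zero. For large $s$, every visit of $\vartheta$ to $[0,\pi/2]$ is a passage from $0$ to $\pi/2$ with $c\le\vartheta'\le C$. Such passages recur with bounded gaps.*

*Proof.* The nonnegative equilibria are the origin and $(u_*,v_*)$, where $u_*^2=k_1/k_3$ and $v_*=k_2u_*/(3k_1)$.

Suppose $v\ge v_1:=2k_2u_*/k_1$. If $u\le u_*$, then $u'\ge k_1v/2\ge v'/2$. If $u\ge u_*$, then $v'\le0$. Thus $v-2\min(u,u_*)$ is nonincreasing whenever it exceeds $v_1$, so $v$ is bounded. Since $(u+2v)'=3k_1v-k_2u$, so is $u$.

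The Jacobian at $(u_*,v_*)$ has trace $k_2/3$ and determinant $2k_1k_2$, so this point is a source. The solution does not start there, so its $\omega$-limit set does not contain it.

The origin is a saddle whose stable manifold is the $u$-axis, and our solution has $v>0$. Suppose the limit set contained the origin. By the Butler–McGehee lemma [15], it would also contain another point of the stable manifold, and hence the unbounded backward orbit of that point. This is impossible. By the Poincaré–Bendixson theorem the limit set is a periodic orbit, which necessarily lies in the open quadrant. In particular $|D|\ge c$.

When $\vartheta\in[0,\pi/2]$ we have $u'>0$ and $v'\ge0$. In the vector
$$\frac D{\varphi_3}=\Big(\frac{k_1}{k_3u^2}-1,\ \ 3-\frac{k_2}{k_3uv}\Big)$$
the first coordinate then has negative derivative and the second has positive derivative. Hence $\vartheta'>0$, and compactness gives the uniform bounds.

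The periodic orbit surrounds $(u_*,v_*)$, so it meets the ray $u=u_*$, $v>v_*$, where $\vartheta=\pi/2$. It therefore makes a passage in each period. By continuous dependence, our solution makes passages with bounded gaps. ∎

### 2.2 The clock network

Call an open arc of directions *rational* if it has the form $\{\lambda>0,\ \lambda'>0\}$ for independent integer linear forms $\lambda,\lambda'$ on $\mathbb R^2$.

Choose $0<\vartheta_0<\dots<\vartheta_m<\pi/2$. For $1\le i\le m$, choose a rational arc $O_i$ with closure in $(\vartheta_{i-1},\vartheta_i)$, and a compact arc $J_i\subset O_i$ of positive length. Complete these to a finite cover $(O_j)$ of the circle, using rational arcs whose closures miss all the $J_i$.

The clock has the following reactions. Here $\lambda$ ranges over the forms defining the arcs.

1. **Timer:** $6E\to5E$.
2. **Oscillator:** the reactions (1), each catalyzed by $B+5E$. For each $\lambda$, write $\lambda(D)=\sum_r n_r\varphi_r$ with integers $n_r$. Add $\max(\pm n_r,0)$ copies of $P_\lambda^\pm$ to the products of the $r$th reaction.
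3. **Sign detectors:**
$$P^+_\lambda+P^-_\lambda\to\emptyset,\qquad P^\pm_\lambda\to\emptyset\ [4E],\qquad L^\mp_\lambda\to L^\pm_\lambda\ [P^\pm_\lambda].$$
4. **Gates:** for each $O_j=\{\lambda>0,\lambda'>0\}$,
$$G_j\to2G_j\ [L^+_\lambda+L^+_{\lambda'}],\quad 2G_j\to G_j,\quad G_j\to\emptyset\ [L^-_\lambda],\quad G_j\to\emptyset\ [L^-_{\lambda'}].$$
5. **Pace:** $\emptyset\to B\ [G_j]$ for each $j$, together with $\emptyset\to B\ [E]$ and $B\to\emptyset$.

The species $E,V,B,G_j,L^-_\lambda$ start at $1$ and the others at $0$.

The detectors subtract fluxes by annihilation, as in antithetic control [6]. They are fed by the oscillator's own reactions, so their thresholds need no tuning. The species $B$ makes the oscillator wait for a gate that has not yet opened.

### 2.3 Proof of Proposition 5

We have $\varepsilon=(1+5k_Et)^{-1/5}$ and $l^+_\lambda+l^-_\lambda=1$. It follows in turn that $e^{-Ct}\le g_j\le C$ and $c\varepsilon\le b\le C$. The pair $(u,v)$ is exactly the solution of (1), evaluated at the *inner time* $s(t)=\int_0^tb\varepsilon^5$. For $t\ge1$,
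$$ct^{-6/5}\le\dot s\le C/t.\tag{2}$$
Also $\dot p^\pm_\lambda\le\varepsilon^4(C-cp^\pm_\lambda)$. So the whole solution is global and bounded.

**Step 1: the detectors are correct.** Fix $\lambda$ and $\delta>0$. We claim that $l^\pm_\lambda(t)\to1$ as $t\to\infty$ through times at which $\pm\lambda(D)\ge\delta$. By symmetry it suffices to treat the plus sign. We drop the subscript $\lambda$.

The function $\mu=\min(p^+,p^-)$ satisfies $\dot\mu\le C/(1+t)-c\mu^2$ almost everywhere. Comparison with a large multiple of $(1+t)^{-1/2}$ gives $\mu=O(t^{-1/2})$.

Let $\alpha_\pm$ be the rate constants of $P^\pm\to\emptyset\ [4E]$, and let $p=p^+-p^-$. Annihilation cancels in $\dot p$. Moreover,
$$\alpha_+p^+-\alpha_-p^-=\alpha(t)p+(\alpha_+-\alpha_-)\mu,$$
where $\alpha(t)\in\{\alpha_+,\alpha_-\}$ according to the sign of $p$. Hence
$$\dot p=\dot s\,\lambda(D)-\alpha(t)\varepsilon^4p+O(t^{-13/10}).\tag{3}$$

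Suppose $\lambda(D)\ge\delta$ at a large time $T$. By (2), $\lambda(D)\ge\delta/2$ on $[(1-2\eta)T,T]$ for some $\eta=\eta(\delta)\in(0,1/4)$. On this interval the forcing in (3) is at least $cT^{-6/5}$, because $6/5<13/10$. The damping coefficient is $\asymp T^{-4/5}$.

Variation of constants gives $p\ge cT^{-2/5}$ on $[(1-\eta)T,T]$. There we have $p^+\ge cT^{-2/5}$ and $p^-=\mu$, so
$$\dot l^-\le-cT^{-2/5}l^-+CT^{-1/2}.$$
Thus $l^-(T)=O(T^{-1/10})$, which proves the claim.

Since $|D|\ge c$, the claim has two consequences for large $t$:
$$\dot g_j/g_j\ge c-Cg_j\quad\text{while $\vartheta$ is in a fixed compact subset of }O_j,\tag{4}$$
$$\dot g_j/g_j\le-c\quad\text{while $\vartheta$ is in a fixed compact set disjoint from }\overline{O_j}.\tag{5}$$

**Step 2: the oscillator does not stall.** Choose compact arcs $O_j'\subset O_j$ whose interiors cover the circle. Since $\vartheta$ is Lipschitz in $s$, there is $\delta_0>0$ such that $\vartheta$ stays in a single $O_j'$ during any inner-time interval of length $\delta_0$.

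Suppose $s(KT)-s(T)<\delta_0$. Integrate (4) for the corresponding $j$, and use $e^{-Ct}\le g_j\le C$:
$$C\int_T^{KT}g_j\ \ge\ c(K-1)T-CT-C.$$
The constants here do not depend on $K$. Fix $K$ so large that this implies $\int_T^{KT}g_j\ge T$. Integrating the equation for $b$ gives $\int_T^{KT}b\ge cT$, and so $s(KT)-s(T)\ge c/K$.

Thus $s(KT)-s(T)\ge\min(\delta_0,c/K)$ for all large $T$. In particular $s\to\infty$. Together with (2), this shows:

> (∗) An inner-time interval of bounded length corresponds to a real-time interval $[T,T']$ with $T'\le CT$. If its length is bounded below, then $T'\ge(1+c)T$.

**Step 3: conclusion.** Let $t_{n,i}$ be the time at which $\vartheta=\vartheta_i$ in the $n$th passage. Lemma 6 and (∗) give (C1).

Crossing $J_i$ takes inner time at least $c$, so $\int b\ge ct_n$ over that crossing. Over the same interval, $\int\varepsilon=o(t_n)$, and $\int g_j\le C$ for $j\ne i$ by (5). Integrating the equation for $b$ now gives (C2).

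Fix an angle $\vartheta_i^*$ strictly between $\overline{O_i}$ and $\vartheta_i$, and let $t^*$ be its crossing time in the $n$th passage. By (∗), $t^*\le(1-2c)t_{n,i}$. From $t^*$ until $t_{n+1,i-1}$ the angle stays outside $(\vartheta_{i-1},\vartheta_i^*)$. So (5) gives $g_i(t)\le Ce^{-c(t-t^*)}$ on that interval, and (C3) follows. ∎

## 3. A register machine

A *program* is a list of $m$ steps acting on species called *registers*. We attach it to the clock of Proposition 5. Clock species enter only as catalysts, so the clock is unaffected and does not depend on the input. In cycle $n$, step $i$ is executed during $I_{n,i}$. Each register $R$ that will be copied has a partner register $\tilde R$.

**Plain steps.** If step $i$ is plain, it consists of reactions catalyzed by $G_i$. It is either one of the single reactions
$$R\to\emptyset,\qquad R\to\tilde R+R',\qquad\tilde R\to R,\qquad Y^++Y^-\to\emptyset,$$
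or the triple
$$W\to W+Y+Y^+,\qquad Y\to Y^-,\qquad Y^++Y^-\to\emptyset.\tag{6}$$

**Engine steps.** All engine steps share one finite set of reactions on registers,
$$\nu_r\to\nu_r'\quad[H+j_rS_r].$$
Here $j_r\ge1$ is an integer, and the register $S_r$ is a private *switch* for reaction $r$. Registers occurring in some $\nu_r$ or $\nu_r'$ are called *working registers*, and $x$ denotes their vector of concentrations.

An engine step $i$ contributes the reaction $\emptyset\to H\ [G_i]$. A *slow* engine step uses $\emptyset\to H\ [G_i+E']$ instead. Here $2E'\to E'\ [5E]$ and $\varepsilon'(0)=1$, so that $\varepsilon'\asymp1/\log t$.

Finally, we add $H\to\emptyset$ and, for each $r$, a *guard* $H\to\emptyset\ [E+j_rS_r+\nu_r]$. With $h(0)=0$, this gives
$$\dot h=\sum_{i\text{ engine}}k_ig_i\chi_i-k_Hh-\varepsilon h\sum_rk_r's_r^{j_r}x^{\nu_r},\tag{7}$$
where $\chi_i=\varepsilon'$ for a slow step and $\chi_i=1$ otherwise. The guards prevent blow-up before the clock and the calibration have become accurate.

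**Lemma 7.** *The solution is global and $h\le C$. Outside the engine steps, $h\le Ce^{-ct}$. These constants do not depend on the input. For each input, all registers are at most $\exp(O(\log^2t))$.*

*Proof.* By (7),
$$h(t)\le C\int_0^te^{-k_H(t-t')}\sum_{i\text{ engine}}g_i(t')\,dt'.$$
So $h$ is bounded. If $t$ is outside the engine steps, then (C3) applies to each of these $g_i$ on $[(1-c)t,t]$, which gives the exponential bound.

Integrating (7), and using that $\varepsilon$ decreases, we get
$$\int_0^th\sum_rs_r^{j_r}x^{\nu_r}\le Ct/\varepsilon(t)\le C(1+t)^{6/5}.$$
This bounds the total production by the engine. Production by plain steps is at most linear in the registers, so the solution is global.

Let $\mathbf r$ be the vector of all registers and $\Sigma$ their sum. Let $I=[t',t'']$ be a step of cycle $n$, or the gap following that cycle. On $I$ we have, componentwise,
$$\dot{\mathbf r}\le g_i\Lambda\mathbf r+\psi.$$
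Here $\Lambda$ is the matrix of the linear reactions of the current plain step, and $\Lambda=0$ in engine steps and gaps. The term $\psi\ge0$ collects all other production. By inspection, $\Lambda$ has nonnegative off-diagonal entries and $\|e^{\tau\Lambda}\|\le C(1+\tau)$. By (C3),
$$\int_I|\psi|\le Ct_n^{6/5}+Ct_ne^{-ct_n}\max_I\Sigma.$$
For large $n$, variation of constants therefore gives $1+\max_I\Sigma\le Ct_n^3(1+\Sigma(t'))$. By (C1), only $O(\log t)$ such intervals precede time $t$. ∎

Call a quantity *negligible* if it is $O(e^{-ct_n})$, where **$c>0$ does not depend on the input**. The implied constant may depend on the input. Write $\approx$ for equality up to a negligible error. All statements below concern sufficiently large $n$.

By Lemma 7, a negligible quantity times a polynomial in the registers and $t_n$ is negligible. Hence reactions that do not belong to the current step have a negligible effect on the registers.

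**Copying.** By (C2), a plain step with a single linear reaction consumes all but a negligible amount of its reactant. Thus $R\to\emptyset$ *clears* $R$. We write $R':=R$ for the three steps
$$R'\to\emptyset;\qquad R\to\tilde R+R';\qquad\tilde R\to R.$$
If $\tilde r\approx0$ beforehand, then afterwards $\tilde r\approx0$, and both $r$ and $r'$ are $\approx$ the old value of $r$.

Inputs and constants, including $1$, are kept in registers that are never cleared or overwritten. For these, $r+\tilde r$ is **exactly** conserved, whatever happens in early cycles.

**Running.** Each engine reaction $r$ also has a memory register $M_r$. To *run* a set $\mathcal S$ of engine reactions, do $S_r:=M_r$ for $r\in\mathcal S$, clear all other switches, and then execute an engine step.

Suppose $m_r\approx m_r^*$ for $r\in\mathcal S$, with $m_r^*$ independent of $n$. During the engine step,
$$\dot x=h\,\Phi(x)+\text{negligible},\tag{8}$$
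where $\Phi$ is the mass-action field of $\mathcal S$ with *effective constants* $k_r(m_r^*)^{j_r}$. Let $\tau(t)$ be the integral of $h$ from the start of the step, and let $\tau_n$ be its final value.

**Lemma 8.** *Consider such a run.*

*(i) If the working registers are bounded during the step, uniformly in $n$, then $\tau_n\ge ct_n$. For a slow step the bound is $\tau_n\ge ct_n/\log t_n$. The constant $c$ does not depend on the input.*

*(ii) Let $\xi$ be a solution of $\xi'=\Phi(\xi)$, independent of $n$, with $x\approx\xi(0)$ at the start of the step. Suppose that $\xi$ settles, or that $\xi$ is bounded and the step is slow. Then $x(t)\approx\xi(\tau(t))$ throughout the step, and so (i) applies.*

*Proof.* (i) Since $\varepsilon\to0$, the last term of (7) is eventually at most $h$ in absolute value. Integrating over the step gives $(k_H+1)\tau_n\ge k_i\int g_i\chi_i-C$. Now use (C2).

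(ii) Let the initial error and the error in (8) be $O(e^{-c_0t_n})$.

For a slow step, integrating (7) gives $\tau_n=O(t_n/\log t_n)$. As long as $|x-\xi|\le1$, Gronwall's inequality gives $|x-\xi|\le Ct_ne^{-c_0t_n+C\tau_n}$. This is negligible, so the bound persists throughout the step.

Now suppose $\xi$ settles. We have $\tau_n\le C_0t_n$ with $C_0$ independent of the input. Put $\delta=c_0/(2C_0)$. The Jacobian $J$ at the limit point has no eigenvalue with positive real part. So there is an inner product with $\langle z,Jz\rangle\le\frac\delta2|z|^2$. For $\tau$ beyond some $\tau_0$, and for $z$ in some fixed ball about $0$, it follows that
$$\langle z,\Phi(\xi(\tau)+z)-\Phi(\xi(\tau))\rangle\le\delta|z|^2.$$
On $[0,\tau_0]$ errors grow by at most a constant factor. Hence
$$|x-\xi|\le Ct_ne^{-c_0t_n+\delta\tau_n}\le Ct_ne^{-c_0t_n/2}$$
as long as $x-\xi$ stays in that ball, and therefore throughout the step. ∎

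## 4. The compiler: proof of Theorem 1(b) and (c)

### 4.1 The engine

Treat each entry of $k^0$ as an additional constant species. The equations of $\mathcal N$ then become sums of *terms* $\pm x^\nu$, with repetitions allowed. Every negative term in the equation for $x_i$ has $\nu_i\ge1$. Let $x_{\rm out}$ be the output variable.

Append one more variable $q$. In case (b), let $q\equiv1$. In case (c), let
$$q'=x_{\rm out}-x_{\rm out}^2q,\qquad q(0)=0.$$
If $f(a)>0$, then $q\to1/f(a)$. If $f(a)=0$, then $x_{\rm out}$ is integrable, so $q$ again converges. The new Jacobian eigenvalues are $0$ and $-f(a)^2$, so in case (c) the enlarged system still settles. In both cases, call the enlarged system the *target system*.

We also need two auxiliary systems, with new variables $\theta,\hat w,\hat y$:
$$\theta'=q\hat w+q\theta-q\hat y\theta,\tag{9}$$
$$\hat w'=\theta x_{\rm out}-\hat w.\tag{10}$$

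Let $X_1,\dots,X_N$ be registers for all these variables. Add three more working registers $X_0,Z_1,Z_2$. The engine has the following reactions.

- **Terms.** For each term $\pm x^\nu$ in the equation for $x_i$ in the target system, (9) or (10), the reaction $\nu\to\nu\pm X_i$.
- **Helper terms**, implemented in the same way. For each $i$ we include $-x_i$ in the equation for $x_i$. For each positive term $x^\nu$ in the equation for $x_i$, we include $-x_i^{\nu_i+1}$ in that equation and $-x_0x_i$ in the equation for $x_0$.
- **Sources.** For $0\le i\le N$, the reaction $o_i:\ \emptyset\to X_i+Z_1$.
- **Meter.** The reactions $Z_1\to\emptyset$, $\ \emptyset\to Z_2$ and $Z_1+Z_2\to Z_1$, with rate constants $k_{\rm I},k_{\rm II},k_{\rm III}$.

For a negative term $r=-x^\nu$ in the equation for $x_i$, set $j_r=\nu_i$. For all other engine reactions, set $j_r=1$. Define
$$\kappa=k_{\rm I}k_{\rm II}/k_{\rm III}.$$
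We will make the effective constant of every source and every term equal to this one unknown number.

The input and constant registers start at their values, $Y^+$ starts at $1$, and all other registers start at $0$.

### 4.2 Calibration and simulation

Each cycle begins with the steps $\tilde R\to R$ for all partners, followed by $M_r:=1$ for all $r$. Before each run in stages 1–4 below, set every $X_i:=1$ and clear $Z_1$ and $Z_2$. Every run that contains a source also includes $Z_1\to\emptyset$.

**Stage 1: sources.** For each $i$, run $o_i$, the helper $-x_i$, and the meter. In the time $\tau$, the equations are
$$x_i'=k_{o_i}-k_{-x_i}x_i,\qquad z_1'=k_{o_i}-k_{\rm I}z_1,\qquad z_2'=k_{\rm II}-k_{\rm III}z_1z_2.$$
So $z_2\to\kappa/k_{o_i}$. Set $M_{o_i}:=Z_2$. The effective constant of $o_i$ is now $\kappa$. The value is the same for every $i$ because the same meter is used each time.

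**Stage 2: negative terms.** For each negative term $r$ in the equation for $x_i$, including helpers, run $r$ and $o_i$. The other $X$-registers equal $1$, so
$$x_i'=\kappa-k_rx_i^{j_r},\qquad x_i\to(\kappa/k_r)^{1/j_r}.$$
Set $M_r:=X_i$. The effective constant of $r$ is now $\kappa$.

**Stage 3: positive terms.** For each positive term $r=x^\nu$ in the equation for $x_i$, run $r$, its two helpers, and $o_0$. Then
$$x_i'=x_i^{\nu_i}(k_r-\kappa x_i),\qquad x_0'=\kappa(1-x_0x_i).$$
So $x_i\to k_r/\kappa$ and $x_0\to\kappa/k_r$. Set $M_r:=X_0$. The effective constant of $r$ is now $\kappa$.

Each of these ideal systems converges exponentially, at a rate depending only on $k$. Its Jacobian at the limit is triangular with nonpositive diagonal. Apply Lemma 8 to the finitely many runs in order. It shows that each memory register holds its stated value up to a negligible error. Errors do not accumulate between cycles, because each cycle starts again from the exactly conserved constants.

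**Stage 4: simulation.** Copy the initial state of the target system into its working registers, and run its terms. In case (b), make this engine step slow. All other engine steps are ordinary.

Let $\xi$ be the solution of the target system. By Lemma 8, its registers end at $\approx\xi(\kappa\tau_n)$. Write $F_n$ and $q_n$ for the final values of $x_{\rm out}$ and $q$. Then
$$|F_n-f(a)|\le\text{negligible}+\begin{cases}\delta_a(ct_n/\log t_n)&\text{in case (b)},\\ \delta_a(ct_n)&\text{in case (c)}.\end{cases}\tag{11}$$
In case (c), the whole right side is negligible. Both $F_n$ and $q_n$ are bounded. If $f(a)>0$, then $q_nf(a)$ tends to $1$ in case (c) and to $f(a)$ in case (b).

### 4.3 The output

Let $\alpha,\beta$ be the rate constants of the first two reactions in (6), and put $\gamma=\alpha/\beta$. Step (6) drives $y$ toward $\gamma w$. We must learn $\gamma$ without disturbing $Y$. The registers $Y^\pm$ make this possible by keeping an exact record of $y$.

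The cycle ends with three more stages.

**Stage 5.** Set $\hat W:=W$, $\hat Y:=Y^+$ and $\Theta:=1$. Run (9).

**Stage 6.** Clear $\hat W$ and $\hat Y$. Run (10). Set $W:=\hat W$.

**Stage 7.** Execute step (6), and then the step $Y^++Y^-\to\emptyset$.

Every reaction in the program preserves the identity
$$y^++\tilde y^+-y^-=1+y.\tag{12}$$
Let $\theta_n$ be the value of $\theta$ after stage 5 of cycle $n$. Let $w_n$ be the value of $w$ after stage 6.

*Effect of stage 7.* During step (6), $\dot y=\beta g_i(\gamma w_n-y)+\text{negligible}$. So, up to negligible errors, $y$ moves monotonically to $\gamma w_n$.

By (12), $y^+\ge1/2$ throughout stage 7. Its last step therefore leaves $y^-\approx0$ and $y^+\approx1+\gamma w_n$. These conclusions use only Lemma 7, and do not assume that $w_n$ is bounded.

*Effect of stage 5.* By the preceding paragraph, $\hat w\approx w_{n-1}$ and $\hat y\approx1+\gamma\hat w$ in this run. Hence
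$$\dot\theta=\kappa hq\hat w(1-\gamma\theta)+\text{negligible},$$
which gives
$$\theta_n-\gamma^{-1}\approx(1-\gamma^{-1})\exp(-\kappa\gamma q_nw_{n-1}\tau_n).\tag{13}$$
Whatever the length $\tau_n$ of this run, $\theta$ stays between $1$ and $\gamma^{-1}$ up to a negligible error. Thus $c\le\theta_n\le C$, with constants independent of the input.

*Effect of stage 6.* All working registers are bounded during this run. Lemma 8(i) and the linear equation (10) give $w_n\approx\theta_nF_n$. In particular $w_n$ is bounded, so Lemma 8(i) also applies to stage 5 of later cycles. Hence $\tau_n\ge ct_n$ in (13).

*Convergence.* Suppose $f(a)>0$. Then
$$q_nw_{n-1}\approx q_n\theta_{n-1}F_{n-1}\ge c.$$
In case (c) this $c$ does not depend on the input, which is the purpose of $q$. In case (b) it may, and from here on we allow the same for the exponent in "negligible". Now (13) gives $\theta_n\approx\gamma^{-1}$, so $\gamma w_n\approx F_n$.

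If instead $f(a)=0$, then $\gamma w_n\le CF_n+\text{negligible}$. In both situations,
$$|\gamma w_n-f(a)|\le C|F_n-f(a)|+\text{negligible}.\tag{14}$$

For every $t\in[t_n,t_{n+1}]$, the value $y(t)$ lies between $\gamma w_{n-1}$ and $\gamma w_n$ up to a negligible error. By (C1), $t_{n-1}\ge ct$. So (11) and (14) give the error bound in (b) and the speed bound in (c).

*Boundedness.* In late cycles the working registers, $W$ and $Y$ are bounded, as shown above. Switches and memories hold copies of bounded values, and copying preserves boundedness.

During step (6), $\dot y^-\le g_i(\beta y-cy^-)$, and at other times the production of $Y^-$ is negligible. So $y^-$ is bounded, and (12) bounds $y^+$ and $\tilde y^+$. Lemma 7 covers the finitely many early cycles.

This proves Theorem 1(b) and (c). ∎

By repeating stages 4–7 with separate registers, one program can compute several functions of the same input.

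## 5. Unbounded systems and polynomial time

The next lemma is a reduction to bounded systems in the spirit of [10]. It combines the dual-rail method [11, 12] with the classical projective change of variables. We include the proof because we need this particular form.

**Lemma 9.** *Let $p$ be a polynomial vector field and $g$ a polynomial, both with rational coefficients. Suppose that for each input $a$, the solution of $x'=p(x)$, $x(0)=(a,x^0)$ is global and $g(x(\tau))\to f(a)\ge0$. Then a bounded computer computes $f$ at a rational rate vector. Its reactions depend only on $p$ and $g$. Its context consists of $0$, $1$ and the numbers $|x^0_i|$.*

*Proof.* Write $p_i(x^+-x^-)=P_i^+-P_i^-$, where $P_i^\pm$ have nonnegative coefficients. Consider the mass-action system
$$(x_i^\pm)'=P_i^\pm-x_i^+x_i^-(P_i^++P_i^-),$$
started from the positive and negative parts of $x(0)$. Then $x^+-x^-=x$. Both derivatives are nonpositive when $x_i^+x_i^-\ge1$, so $\min(x_i^+,x_i^-)\le1$. The solution is therefore global. Write this system as $u'=\pi(u)$, and regard $g$ as a polynomial in $u$.

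Put $r=\max(1,\deg g)$ and $\Delta=\deg\pi+2r$. In new variables $z_0,z_1,\dots$, define the polynomials
$$\Pi_0=0,\qquad\Pi_i=z_0^\Delta\,\pi_i(z/z_0),\qquad S=\sum_{j\ge0}z_j.$$
With time denoted by $\sigma$, consider the mass-action system
$$\dot z_i=S\,\Pi_i-z_i\sum_j\Pi_j,\qquad\dot w=z_0^r\,w\,\big(g(z/z_0)-w\big),$$
with $z(0)=(1,u(0))$ and $w(0)=1$.

The sum $S$ is conserved, so $z$ is bounded. Direct differentiation shows that $z_i/z_0=u_i(\tau(\sigma))$, where
$$\frac{d\tau}{d\sigma}=Sz_0^{\Delta-1},\qquad z_0=\frac S{1+|u|_1}.\tag{15}$$
If $\tau$ stayed bounded, then $u$ would stay bounded and $d\tau/d\sigma$ would be bounded below. This is a contradiction, so $\tau\to\infty$.

By (15), $\frac d{d\sigma}|u|_1\le C(1+|u|_1)^{1-2r}$. Therefore
$$c(1+\sigma)^{-1/2}\le z_0^r\le C.\tag{16}$$
In the time $\int z_0^r\,d\sigma$, which tends to infinity, $w$ solves $w'=w(g-w)$ with $g\to f(a)\ge0$. Hence $w\to f(a)$. ∎

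**Proof of Theorem 1(a).** Treat the entries of $k^0$ as constant variables. Apply Lemma 9 and then Theorem 1(b). ∎

**Proof of Corollary 4.** Bournez, Graça and Pouly [4] prove the following. There are polynomial vectors $p,p_0$ with rational coefficients and a polynomial $\Omega$ such that, for $a\in[0,1]$:

- the solution of $x'=p(x)$, $x(0)=p_0(a)$ is global;
- its length $\ell(\tau)=\int_0^\tau\|x'\|$ is at least $\tau$;
- $|x_1(\tau)-f(a)|\le e^{-\mu}$ whenever $\ell(\tau)\ge\Omega(a,\mu)$.

Use the variables $(a,\,x-p_0(a))$ and apply Lemma 9 with $g=x_1$.

Since $|u|_1\le C(1+\ell)$ and $\tau\le\ell$, equation (15) gives $\sigma\le C(1+\ell)^\Delta$. Hence $|g-f(a)|=O(\exp(-\sigma^{\eta}))$ for some $\eta>0$ depending only on the degrees of the polynomials.

The variable $1/w$ solves the linear equation $\frac d{d\sigma}(1/w)=z_0^r(1-g/w)$. Apply variation of constants on $[\sigma/2,\sigma]$, using (16) and $f(a)>0$. This gives the same kind of bound for $|w-f(a)|$, with a smaller $\eta$. Finally apply Theorem 1(b), and decrease $\eta$ once more. ∎

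## 6. Arithmetic: proof of Theorem 2

By Theorem 1(c), it suffices to build a tuned computer that settles and has speed at least $1$. The modules of [1] are unbounded at ties and at roots of zero, so we replace them.

We argue by induction on the arithmetic expression. Inputs and constants are constant species. Let $u$ be the output of an earlier module, or a sum, product or difference of two such outputs. Then $u$ converges to a limit $u_*$ at speed at least $1$. All new variables start at $1$.

| Operation | Equations | Limit |
|---|---|---|
| sum, product | $x'=u-x$ | $x\to u_*$ |
| zero test | $q'=qu^2(1-u^2q^2),\quad z'=z(1-z-2u^2q^2)$ | $z\to\mathbf 1_{u_*=0}$ |
| rectified root, $m\ge1$ | $x'=x\big(q(u-x^m)-z\big)$ | $x\to\max(u_*,0)^{1/m}$ |
| reciprocal, $u\ge0$ | $x'=x(1-ux-2z)$ | $x\to1/u_*$, or $0$ if $u_*=0$ |

The last two modules use the variables $q,z$ of the zero test for $u$. All four are mass-action systems.

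We use the following consequence of variation of constants. If $\zeta'=-(\lambda+o(1))\zeta+\psi$, where $\lambda\ge1$ and $\psi\to0$ at speed at least $1$, then $\zeta\to0$ at speed at least $1$. This settles the first row at once.

**Case $u_*\ne0$.** Since $(q^{-2})'=-2u^2(q^{-2}-u^2)$, we have $q\to1/|u_*|$. The speed of this convergence will not matter. Next, $z'/z\le-1+o(1)$, so $z\to0$ at speed at least $1$.

For the root with $u_*<0$, we have $x'/x\le-1+o(1)$. For the root with $u_*>0$, the error $\zeta=x^{-m}-1/u_*$ satisfies
$$\zeta'=-m(qu-z)\zeta+\frac m{u_*}\big(q(u_*-u)+z\big),$$
and $qu-z\to1$. For the reciprocal, $\zeta=1/x-u_*$ satisfies
$$\zeta'=-(1-2z)\zeta+(u-u_*)+2u_*z.$$
In each case the speed is at least $1$.

**Case $u_*=0$.** Now $u^2$ is integrable and $q'\le qu^2$. So $q$ is bounded, $q'$ is integrable, and $q$ converges. The error $\zeta=1/z-1$ satisfies
$$\zeta'=-(1-2u^2q^2)\zeta+2u^2q^2.$$
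Thus $z\to1$ at speed at least $1$. In the last two modules $x'/x\le-1+o(1)$, so $x\to0$ at speed at least $1$.

All variables therefore converge. The Jacobian of the whole system at the limit is triangular, with diagonal entries of the forms $0$, $-1$, $-m$ and $-2u_*^2$. So the system settles. ∎

## 7. The characterization: proof of Theorem 3

The implication $3\Rightarrow1$ is trivial. For $1\Rightarrow2$, note that the output at time $n$ is a continuous function of $a$.

For $2\Rightarrow3$ we use the following theorem of Bournez and Pouly [5].

> There is a fixed polynomial ODE with rational coefficients such that, for all continuous $\phi:\mathbb R\to\mathbb R$ and $\epsilon:\mathbb R\to(0,\infty)$, some initial condition gives a global solution whose first coordinate is within $\epsilon(t)$ of $\phi(t)$ for all $t$. The initial condition is computable from $\phi$ and $\epsilon$.

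Let $f$ be of Baire class one. By the Stone–Weierstrass theorem on the cubes $[0,n]^d$, it is the pointwise limit of exponential sums
$$f_n(a)=\frac1{J_n}\sum_{j=1}^{J_n}\alpha_{nj}\,e^{\langle\beta_{nj},a\rangle}.$$

Define continuous functions $\alpha:\mathbb R\to\mathbb R$ and $\beta:\mathbb R\to\mathbb R^d$ as follows. They vanish for $t\le1$ and at the integers. On $[n,n+1]$, the pair $(\alpha,\beta)$ cycles through the values $(\alpha_{nj},\beta_{nj})$, spending equal time at each, with short linear transitions. With enough cycles and short enough transitions,
$$\Big|\int_n^t\big(\alpha(s)e^{\langle\beta(s),a\rangle}-f_n(a)\big)\,ds\Big|\le\frac1n\qquad\big(t\in[n,n+1],\ a\in[0,n]^d\big).\tag{17}$$

Use $d+1$ copies of the universal ODE to generate approximations $\bar\alpha(t)$ of $\alpha(t)$ and $\bar\beta(t)$ of $\beta(t)/t$. Choose the tolerance so small that (17) holds for $\bar\alpha(s)$ and $s\bar\beta(s)$, with $2/n$ on the right. Append the equations
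$$a'=0,\qquad t'=1,\qquad v'=\langle\bar\beta+t\bar\beta',a\rangle\,v,\qquad z'=\bar\alpha v-z,$$
with $t(0)=z(0)=0$ and $v(0)=1$. Here $\bar\beta'$ is a polynomial in the state of the universal ODEs. So this is a fixed polynomial system with rational coefficients, and only its initial condition depends on $f$.

Its solution is global, with
$$v=e^{\langle t\bar\beta(t),a\rangle},\qquad z(t)=\int_0^te^{s-t}\,\bar\alpha v\,ds.$$
For $s\ge1$, replace $\bar\alpha v$ in this integral by $f_{\lfloor s\rfloor}(a)$. The resulting integral tends to $f(a)$. By (17) and integration by parts, the replacement changes the contribution of $[n,n+1]\cap[0,t]$ by $O(e^{n-t}/n)$. These changes sum to $o(1)$, so $z(t)\to f(a)$.

Lemma 9 and Theorem 1(b) now give the network $\mathcal U_d$.

If $f$ is computable, an exhaustive search finds rational $\alpha_{nj},\beta_{nj}$ with $|f_n-f|<1/n$ on $[0,n]^d$. The signals and the tolerance can then be chosen computably, so the context is computable.

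Finally, consider decision problems. In [8], a network *robustly decides* a set if, for all inputs and rate vectors, the total concentration of the correct "voter" species has positive lower limit and the incorrect voters tend to $0$. In that case
$$\frac{\mathrm{yes}(n)}{\mathrm{yes}(n)+\mathrm{no}(n)+1/n}$$
is continuous in $a$ and tends to the indicator of the set. So the indicator is of Baire class one.

Conversely, if the indicator is of Baire class one, compute both it and the indicator of the complement, and use the two outputs as voters. It is classical that an indicator is of Baire class one exactly when the set is both $F_\sigma$ and $G_\delta$. ∎

## 8. Scope

Three features of the results are forced.

- **A finite speed must depend on $k$.** Multiplying all rate constants by $\sigma$ multiplies the speed by $\sigma$.
- **Some nonzero context is needed.** Scaling all concentrations can be absorbed into the rate constants. So with zero context, a robustly computed function satisfies $f(\sigma a)=\sigma f(a)$ for all $\sigma>0$.
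- **Inputs cannot be pure catalysts.** If no reaction changes $A_i$, then a positive value $a_i$ can be absorbed into the rate constants, so the limit of a separate output species cannot depend on it. Our networks borrow their inputs and return them, conserving $a_i+\tilde a_i$ exactly.

The theorems concern the ODE model with rate constants that are fixed in time. They give no practical estimate of the initial transient, and the gate concentrations become exponentially small.

As in [1], some reactions have more than two reactants. The usual reduction to bimolecular reactions [11] needs exact rate constants, so it does not apply here. Whether Theorem 1 holds for bimolecular networks remains open.

## References

1. D. F. Anderson, B. Joshi. Chemical mass-action systems as analog computers: implementing arithmetic computations at specified speed. *Theoret. Comput. Sci.* 1025 (2025), 114983.
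2. D. F. Anderson, B. Joshi, T. D. Nguyen. Computing with reaction networks at input-independent speed: exponential and logarithmic functions. Preprint.
3. M. Banaji, B. Boros, J. Hofbauer. Oscillations in three-reaction quadratic mass-action systems. *Stud. Appl. Math.* 152 (2024).
4. O. Bournez, D. S. Graça, A. Pouly. Polynomial time corresponds to solutions of polynomial ordinary differential equations of polynomial length. *J. ACM* 64 (2017). arXiv:1609.08059.
5. O. Bournez, A. Pouly. A universal ordinary differential equation. *Log. Methods Comput. Sci.* 16(1) (2020). arXiv:1702.08328.
6. C. Briat, A. Gupta, M. Khammash. Antithetic integral feedback ensures robust perfect adaptation in noisy biomolecular networks. *Cell Systems* 2 (2016).
7. K. Calabrese, D. Doty. Rate-independent continuous inhibitory chemical reaction networks are Turing-universal. arXiv:2403.07099.
8. K. Calabrese, D. Doty, M. Latifi. Robust predicate and function computation in continuous chemical reaction networks. arXiv:2506.06590.
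9. H.-L. Chen, D. Doty, W. Reeves, D. Soloveichik. Rate-independent computation in continuous chemical reaction networks. *J. ACM* 70 (2023). arXiv:2107.13681.
10. H.-L. Chen, X. Huang. Bounded analog complexity. arXiv:2607.12234.
11. F. Fages, G. Le Guludec, O. Bournez, A. Pouly. Strong Turing completeness of continuous chemical reaction networks and compilation of mixed analog-digital programs. *CMSB 2017*, LNCS 10545, 108–127.
12. X. Huang, T. H. Klinge, J. I. Lathrop. Real-time equivalence of chemical reaction networks and analog computers. *DNA 25* (2019).
13. P. Senum, M. Riedel. Rate-independent constructs for chemical computation. *PLoS ONE* 6 (2011).
14. X. Shi, C. Gao, D. Dochain. Controlling the occurrence sequence of reaction modules through biochemical relaxation oscillators. arXiv:2401.02061.
15. H. L. Smith, P. Waltman. *The Theory of the Chemostat.* Cambridge University Press, 1995.
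16. M. Vasić, D. Soloveichik, S. Khurshid. CRN++: Molecular programming language. *Natural Computing* 19 (2020).
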